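\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
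\numberwithin{equation}{section}

\begin{document}

\title[Extremal weights]{Extremal weights for fractional integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest norm that a fractional integral operator can have on weighted Lebesgue spaces with a prescribed $A_{p,q}$ constant is investigated. When the constant, taken over balls, is large, the maximum is shown to be attained exactly by a power weight, in every dimension and for all exponents. The asymptotically best constant in the estimate of Lacey, Moen, P\'erez, and Torres is obtained for both balls and cubes. For $q\ne p'$, power weights are shown not to be extremal when the $A_{p,q}$ constant is slightly larger than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\al<n$, $1<p<n/\al$, and $1/q=1/p-\al/n$. A weight $w$ on $\R^n$ is in the class $A_{p,q}$ when
$$[w]\equiv\sup_B\left(\frac1{|B|}\int_Bw^q\right)\left(\frac1{|B|}\int_Bw^{-p'}\right)^{q/p'}<\infty.$$
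Unless cubes are mentioned, the supremum is over balls. The two choices give comparable constants, and the same one if $n=1$. Muckenhoupt and Wheeden \cite{MW} proved that $w\in A_{p,q}$ precisely when the fractional integral
$$I_\al f(y)=\int_{\R^n}\frac{f(y')}{|y-y'|^{n-\al}}\,dy'$$
has finite norm $N(w)=\|I_\al\|_{L^p(w^p)\to L^q(w^q)}$. Power weights had been treated before by Stein and Weiss \cite{SW}.

The quantitative theory began with the work of Buckley \cite{Buck} on the maximal function. For fractional integrals, Lacey, Moen, P\'erez, and Torres \cite[Theorem 2.6]{LMPT} proved that
\begin{equation}\label{lmpt}
N(w)\le c(n,p,q)\,[w]^{(1-\frac\al n)\max\{1,\frac{p'}q\}},
\end{equation}
and they used power weights to show that the exponent cannot be lowered. Mixed $A_{p,q}$--$A_\infty$ versions of \eqref{lmpt} were found by Cruz-Uribe and Moen \cite{CM}. Kairema \cite{Kai} extended it to spaces of homogeneous type, and Yang, Yuan, and Zhang \cite{YYZ} recently extended it to matrix weights. All these estimates hold up to an unspecified factor.

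Exact constants are known in some related problems, through the Bellman function method. Vasyunin \cite{Vas} found them for the reverse H\"older inequality on the line, and Os\c ekowski \cite{Ose} for the dyadic maximal function. Ba\~nuelos and Os\c ekowski applied the method to fractional maximal operators in \cite{BO1} and obtained a sharp two-weight inequality for them in \cite{BO2}. For $I_\al$ itself, the optimal form of \eqref{lmpt} is $N(w)\le\Phi([w])$ with
$$\Phi(t)=\sup\{N(w):[w]\le t\},$$
and as far as we know only the order of growth of $\Phi$ has been determined.

Our main result, Theorem \ref{exact} below, solves this extremal problem for all large $t$. It says that
$$[w]\le\big[\,|y|^{(n-\ep)/p'}\big]\quad\Longrightarrow\quad N(w)\le N\big(|y|^{(n-\ep)/p'}\big)$$
when $q\le p'$ and $\ep$ is small, with no extra factor. The case $q\ge p'$ follows by duality.

\section{Description of the main results}

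The norm $N(w)$ does not change if $(w,p,q)$ is replaced by $(w^{-1},q',p')$, while $[w]$ becomes $[w]^{p'/q}$. We therefore assume that $q\le p'$, and so $p<2$. Let $v_n$ be the volume of the unit ball, $\omega=nv_n$, and $d\theta$ the uniform probability measure on $S^{n-1}$. Set
$$\la=n-\al,\quad s=\frac q{p'},\quad r=\frac qp-1,\quad w_\ep(y)=|y|^{(n-\ep)/p'},\quad \bar k(x)=\int|e_1-e^{-x}\theta|^{-\la}d\theta.$$

\begin{thm}\label{exact}
There is $\ep_0=\ep_0(n,p,q)>0$ such that, if $0<\ep<\ep_0$ and $[w]\le[w_\ep]$, then
\begin{equation}\label{main}
N(w)\le N(w_\ep)=\omega^{1-\frac\al n}\,\big\|h\mapsto (e^{-\ep x/p'}\bar k)*h\big\|_{L^p(\R)\to L^q(\R)}.
\end{equation}
Furthermore, if $\|wI_\al f\|_q=N(w_\ep)\|wf\|_p$ for some nonzero $f\in L^p(w^p)$, then $w$ is a multiple of a translate of $w_\ep$ or, when $q=p'$, of $w_\ep^{\pm1}$.
\end{thm}

The constant $[w_\ep]$ is continuous in $\ep$ and tends to infinity as $\ep\to0$, so this identifies $\Phi(t)$ for every large $t$. The equality in \eqref{main} says that $N(w_\ep)$ can be computed on radial functions.

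To describe the growth of $\Phi$ we need the theorem of Bliss \cite{Bliss}. For $1<p<q<\infty$ and $h\ge0$,
\begin{equation}\label{bliss}
\int_0^\infty\Big(\int_0^mh\Big)^q\frac{dm}{m^{s+1}}\le\sB^q\|h\|_p^q,\qquad
\sB^q=\frac1s\left(\frac{r\,\Gamma(q/r)}{\Gamma(1/r)\,\Gamma((q-1)/r)}\right)^r,
\end{equation}
with equality exactly for $h(m)=c_1(1+c_2m^r)^{-1-1/r}$. Call a function $\Omega>0$ on $S^{n-1}$ \emph{admissible} if
$\int_Q\Omega(y/|y|)|y|^{ns}dy\le|Q|^{1+s}$ for every ball (respectively, cube) $Q$ containing the origin, and let
$$\cc=\sup\Big\{\int\Omega\,d\theta\Big/\int\Omega^{-1/s}d\theta:\ \Omega\text{ admissible}\Big\}\in(0,\infty).$$

\begin{thm}\label{asym}
For balls as well as for cubes,
$$\lim_{t\to\infty}t^{-(1-\frac\al n)\frac{p'}q}\,\Phi(t)=\sB\,\cc^{1/q}.$$
For balls, $\cc=(v_n^s/\gamma)^{1+1/s}$, where
$$\gamma=\frac1{v_n}\int_{B(e_1,1)}|y|^{ns}dy=\frac{2^{n+ns-1}\,\Gamma(\frac n2)\,\Gamma(\frac{n+ns+1}2)}{(1+s)\sqrt\pi\;\Gamma(n+\frac{ns}2)}.$$
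\end{thm}

For instance, $\Phi(t)\sim\sqrt{8t/\pi}$ when $n=1$, $p=4/3$, and $q=4$.

One would like to have Theorem \ref{exact} for all values of $[w]$. This is false.

\begin{thm}\label{flat}
Suppose that $q\ne p'$. If $\de\ne0$ is sufficiently close to zero and $w=|y|^\de$, then $N(w)<\Phi([w])$.
\end{thm}

\begin{remk}
Our proof uses compactness and gives no value for $\ep_0$. We do not find $\Phi(t)$ for small $t$, nor do we decide whether power weights are extremal for small $t$ when $q=p'$. For cubes in dimension $n\ge2$ we prove only Theorem \ref{asym}.
\end{remk}

The proofs take \eqref{lmpt} as their starting point. We first replace $I_\al$, up to a small error, by Hardy operators on finitely many annuli. A related use of $p<q$ is the chain-packing argument of \cite{YYZ}, and the role of \eqref{bliss} in sharp weighted estimates is known from \cite{Man} and \cite{BO2}. We then pass from an asymptotic to an exact inequality by combining compactness with a local expansion, a scheme familiar from Bianchi and Egnell \cite{BE}. In the expansion, the $A_{p,q}$ condition is applied on the balls that are extremal for $w_\ep$ and is integrated against a positive multiplier which cancels all first order terms.

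The article is arranged as follows. Section \ref{power} contains notation and two lemmas on $w_\ep$. The upper bound in Theorem \ref{asym} is proved in Section \ref{upper}. Almost extremal weights are described in Section \ref{almost}, and Theorem \ref{exact} is proved in Section \ref{proof}. Section \ref{examples} has the examples that complete Theorem \ref{asym} and prove Theorem \ref{flat}.

\section{Constants of the power weights}\label{power}

Constants $c,C>0$ and those implicit in $\ls$ and $\approx$ depend only on $n,p,q$, and $o(1)$ refers to $\ep\to0$. Multiples of balls are concentric. We write $u=w^q$ and $\si=w^{-p'}$. Then $u=\si^{-s}$, and $N(w)$ is the norm of $f\mapsto I_\al(f\si)$ from $L^p(\si)$ to $L^q(u)$. Note that $\la q=n(1+s)$ and $q-s=r+1$. Put
$$\sN=(\omega/\ep)^{(1+s)/q},\qquad L=\log^2(1/\ep).$$

Given a center $z$, we use the coordinates $X=(x,\theta)$ for the point $y=z+e^x\theta$, with $dX=dx\,d\theta$. A bar denotes the mean in $\theta$, and an interval of values of $x$ is identified with an annulus. Let $B(x)=B(z,e^x)$ and $S(x)=\si(B(x))$. Define a function $a$ and a measure $\nu$ by
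$$\si\,dy=\ep Sa\,dX,\qquad d\nu=\sN^{-q}|y-z|^{-\la q}u\,dy=\ep(Sa)^{-s}dX.$$
Define $\cM_f$ by $\cM_f(S(x))=\int_{B(x)}f\si$. Jensen's inequality gives $\|\cM_f'\|_p\le\|f\|_{L^p(\si)}$. Also let
$$Y_f=e^{\la x}I_\al(f\si)=\int k(X,X')f(X')\,d\si(X'),\qquad k=|\theta-e^{x'-x}\theta'|^{-\la},$$
so that $\|I_\al(f\si)\|_{L^q(u)}=\sN\|Y_f\|_{L^q(\nu)}$. The kernel $\ell=k-\one_{x'<x}$ is integrable near the diagonal and is $O(e^{-c|x-x'|})$ for $|x-x'|\ge1$. Its mean in either angle is $\bar\ell(x-x')$, where $\bar\ell=\bar k-\one_{(0,\infty)}$.

A suitable multiple of $w_\ep$ has $a=1$ and $S(x)=e^{\ep x}$. For this weight we write $\xi$ in place of $x$, and $m=e^{\ep\xi}$. On radial functions, $f\mapsto Y_f$ is the operator
$$T_0h=\bar k*(\ep e^{\ep\xi}h),\qquad T_0:L^p(dm)\to L^q(m^{-s-1}dm).$$
If $\sB_\ep$ is its norm, then $\sN\sB_\ep$ is the last expression in \eqref{main}. If $h\ge0$ is nonincreasing and $U(\xi)=\int_0^mh$, then
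\begin{equation}\label{mono}
0\le U'\le\ep U,\qquad T_0h=U+\bar\ell*U'=(1+O(\ep))U.
\end{equation}
In particular, $\sB_\ep\ge(1-O(\ep))\sB$.

Let $\Gamma_\rho(\beta)$ be the mean of $|y|^\beta$ over $B(\rho e_1,1)$. Its derivative in $\rho$ is $n\int|\rho e_1+\theta|^\beta\theta_1\,d\theta$, which has the sign of $\beta$ for $\rho>0$.

\begin{lem}\label{ball}
We have $[w_\ep]\sim\gamma(n/\ep)^s$. The supremum defining $[w_\ep]$ is attained on a ball $B(\rho e_1,1)$ with $\rho\to1$ and $1-\rho\ge\ep^C$.
\end{lem}

\begin{proof}
Let $\chi(\tau)$ be the proportion of the sphere $|y|=e^\tau$ that lies in $B(\rho e_1,1)$. By homogeneity,
$$(\ep/n)^s[w_\ep]=\sup_\rho\Gamma_\rho(sn-s\ep)\,\Pi(\rho)^s,\qquad\Pi(\rho)=\ep\int e^{\ep\tau}\chi(\tau)\,d\tau.$$
The product tends to zero uniformly for $\rho\ge1+c$, for any fixed $c$. Since $\chi\le1/2$ when $e^{2\tau}>1-\rho^2$,
$$(1-\rho)_+^\ep\le\Pi(\rho)\le\tfrac12(1+\rho)^\ep+\tfrac12(1-\rho^2)_+^{\ep/2}.$$
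At $\rho=1-\ep$ the product is at least $\gamma(1-C\ep\log\frac1\ep)$. Hence a maximum point exists, and it satisfies $\rho<1$, $\rho\to1$, and $(1-\rho^2)^{\ep/2}\ge1-C\ep\log\frac1\ep$. The lemma follows.
\end{proof}

Let $\rho$ and $\chi$ now correspond to this ball, and put $d=n+s(n-\ep)$. Let $\varphi$ be the probability density proportional to $e^{d\tau}\chi(\tau)$, and $\varpi$ the probability measure proportional to $-e^{\ep\tau}d\chi(\tau)$. Linearizing the $A_{p,q}$ condition will lead to the kernel
$$\cK(\tau)=\varphi(\tau)+\ep\Big(\int_\tau^\infty\varphi-\varpi(\tau,\infty)\Big).$$
Lemma \ref{ball} gives $|\cK-\varphi|\ls\ep^{1/2}e^{-c|\tau|}$.

\begin{lem}\label{invert}
There is a function $\Upsilon$ with $|\Upsilon(\tau)|\ls e^{-c|\tau|}$ and $\int\Upsilon=1+o(1)$ such that $(1-\partial^2)^{n+1}(\Upsilon*\cK)$ is the Dirac mass at zero.
\end{lem}

\begin{proof}
Write $\hat\cK(\zeta)=\int e^{\zeta\tau}\cK(\tau)\,d\tau$. It suffices to prove
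\begin{equation}\label{symbol}
|\hat\cK(\zeta)|\gtrsim(1+|\zeta|)^{-(n+1)/2}\qquad(|\operatorname{Re}\zeta|\le c),
\end{equation}
for then we invert the transform $(1-\zeta^2)^{-n-1}/\hat\cK$ and shift the contour. Let $R(\theta)$ be the radial function of $B(\rho e_1,1)$, and let $\cR(\zeta)=\int R^\zeta d\theta$. Then
$$\hat\cK=\hat\varphi+\ep\,\frac{\hat\varphi-\hat\varpi}\zeta,\qquad\hat\varphi=\frac{d\,\cR(d+\zeta)}{(d+\zeta)\cR(d)},\qquad\hat\varpi=\frac{\cR(\ep+\zeta)}{\cR(\ep)}.$$
Using the maximum principle near $\zeta=0$, we see that \eqref{symbol} follows from
\begin{equation}\label{Rbounds}
|\cR(d+\zeta)|\approx(1+|\zeta|)^{-(n-1)/2},\qquad|\cR(\ep+\zeta)|\ls\ep^{-1/2}(1+|\zeta|)^{-(n-1)/2}.
\end{equation}
For $n=1$ this is clear from $R=1\pm\rho$ and Lemma \ref{ball}.

For $n\ge2$, put $\rho=\tanh T$ and $R=e^v/\cosh T$. Then $\theta_1=\sinh v/\sinh T$, so $v$ has the density
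$$c_n\Big(1-\frac{\sinh^2v}{\sinh^2T}\Big)^{(n-3)/2}\frac{\cosh v}{\sinh T},\qquad|v|<T.$$
Near either endpoint this is $(T-|v|)^{(n-3)/2}$ times a smooth positive function, and elsewhere it is smooth, with bounds uniform in $T\ge1$. The endpoint expansion of Fourier integrals \cite[\S2.8]{Erd} bounds $|\cR(\ep+\zeta)|$ by $C(1-\rho)^{-2c}(1+|\zeta|)^{-(n-1)/2}$, which suffices if $c$ is small. It also gives
$$|\zeta|^{(n-1)/2}|\cR(d+\zeta)|=C_\rho(1+\rho)^{d+\operatorname{Re}\zeta}+O\big((1-\rho)^{1/2}+|\zeta|^{-1}\big),\qquad C_\rho\approx1,$$
for large $|\zeta|$. For bounded $\zeta$, $\cR(d+\zeta)$ converges uniformly to $\int(2\theta_1)_+^{\zeta'}d\theta$, where $\zeta'=n+ns+\zeta$. This is a constant times $2^{\zeta'}\Gamma(\frac{\zeta'+1}2)/\Gamma(\frac{\zeta'+n}2)$, which does not vanish. Thus \eqref{Rbounds} holds.
\end{proof}

\section{Proof of the asymptotic upper bound}\label{upper}

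For balls, averaging the admissibility condition over the rotations of $B(e_1,1)$ gives $\bar\Omega\le v_n^s/\gamma$. The constant $v_n^s/\gamma$ is admissible, since $\Gamma_\rho(ns)$ increases with $\rho$. Jensen's inequality then gives the value of $\cc$ stated in Theorem \ref{asym}.

In this section $[w]\le t$, for balls or for cubes, and $\ep\to0$ is related to $t$ by
$$\sN^q\sim\cc\,t^{1+1/s}.$$
By Lemma \ref{ball}, this holds for balls when $t=[w_\ep]$. We must prove $N(w)\le(\sB+o(1))\sN$. We know from \eqref{lmpt} that $N(w)\ls\sN$, and we have $K:=t^{1/q}\approx\ep^{1/q}\sN$. For any center, the $A_{p,q}$ condition gives
\begin{equation}\label{unit}
\frac{u(B(x))}{\sN^qe^{\la qx}}\ls\ep S(x)^{-s},\qquad\nu[x,x+1]\ls\ep S(x+1)^{-s},\qquad\int_x^{x+1}\ov{a^{-s}}\ls1.
\end{equation}
The next three lemmas do not use the assumption $q\le p'$.

\begin{lem}\label{window}
Uniformly in the weight, the center, and $x<x'\le\infty$,
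$$\nu[x,x']\le\int_{S(x)}^{S(x')}\frac{dm}{m^{s+1}}+o(1)S(x)^{-s}.$$
\end{lem}

\begin{proof}
Take $z=0$. Let $A$ be the annulus $[x,x+L]$, let $S=S(x)$, and set
$\Omega(\theta)=\frac1L\int_x^{x+L}e^{-ns\tau}u(e^\tau\theta)\,d\tau$. If $Q\ni0$ is a ball (or cube) of measure one, then
$$\int_Q\Omega\,|y|^{ns}dy=\frac1L\int_\R e^{-\la q\tau}u(A\cap Q_\tau)\,d\tau,\qquad Q_\tau=\{e^\tau y:y\in Q\}.$$
For $x+\sqrt L\le\tau\le x+L$, the set $Q_\tau\cup B(x)$ lies in a ball (or cube) of measure $(1+o(1))e^{n\tau}$. So the integrand is at most $(1+o(1))tS^{-s}$. It vanishes for $\tau<x-C$, and it is always $\ls tS^{-s}\min\{1,e^{-\la q(\tau-x-L)}\}$. Hence $(1-o(1))S^s\Omega/t$ is admissible.

Now $\sN^q\nu(A)=\omega L\bar\Omega$, and Jensen's inequality gives $\omega L\,\ov{\Omega^{-1/s}}\le\si(A)$. By the definition of $\cc$ and \eqref{unit},
$$\nu(A)\le(1+o(1))S^{-s}\min\{\si(A)/S,\ C\ep L\}\le(1+o(1))\int_S^{S+\si(A)}\frac{dm}{m^{s+1}}.$$
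Add this over consecutive annuli, and use \eqref{unit} for the last, incomplete one.
\end{proof}

A \emph{system} is a finite family of compact annuli $\{0<r_i\le|y-z_i|\le R_i\}$ such that, for any two, either their outer balls are disjoint or one lies in the hole of the other. Let $\cA$ be their union. For $y$ in the $i$th annulus, let $B_y$ be the closed ball with center $z_i$ and radius $|y-z_i|$. These balls are nested or disjoint. Put
$$m(y)=\si(B_y),\qquad\langle f\rangle_y=\frac1{m(y)}\int_{B_y}f\si,\qquad\cH h(y)=|y-z_i|^{-\la}\int_{B_y}h,$$
with $\cH h=0$ off $\cA$. Let $f^*$ be the decreasing rearrangement of $f$ with respect to $\si$, and $f^{**}(m)=\frac1m\int_0^mf^*$.

\begin{lem}\label{rearr}
For $0\le f\in L^p(\si)$ there is a map $\pi:\cA\to(0,\si(\bigcup B_y)]$ such that
$$\pi_*\si\le dm,\qquad m(y)\le\pi(y),\qquad\langle f\rangle_y\le f^{**}(\pi(y)).$$
Consequently,
\begin{equation}\label{tree}
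\int_\cA m(y)^r\langle f\rangle_y^q\,\si\le\int_0^\infty m^rf^{**}(m)^q\,dm\le\sB^q\|f\|_{L^p(\si)}^q.
\end{equation}
\end{lem}

\begin{proof}
Let $M(y)=\max\{\langle f\rangle_{y'}:B_{y'}\supset B_y\}$. Write $y'\preceq y$ if $M(y')>M(y)$, or if $M(y')=M(y)$ and the radius of $B_{y'}$ is at most that of $B_y$. Each class of ties lies in finitely many spheres, and $y'\in B_y\cap\cA$ implies $y'\preceq y$. Define
$$\pi(y)=\si\Big(\bigcup_{y'\preceq y}B_{y'}\Big)\ge m(y).$$
Then $\si\{y:y_1\prec y\preceq y_2\}\le\pi(y_2)-\pi(y_1)$ for $y_1\preceq y_2$, which gives $\pi_*\si\le dm$. The union defining $\pi(y)$ is contained in the union of the maximal balls $B_{y'}$ with $\langle f\rangle_{y'}\ge M(y)$. These are disjoint, so $f^{**}(\pi(y))\ge M(y)$. Finally, \eqref{tree} follows from \eqref{bliss}.
\end{proof}

\begin{lem}\label{hardy}
There is $\kappa=o(1)$ such that every system of $k$ annuli contains a set $\Sigma$ with the following properties. For $y\in\Sigma$, the boundaries of $e^{\pm4L}B_y$ lie in the same annulus as $y$, and
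\begin{equation}\label{quiet}
\si(e^{4L}B_y)\le(1+\kappa)\,\si(e^{-4L}B_y).
\end{equation}
If $f\ge0$, $\|f\|_{L^p(\si)}\le1$, and $\cT(f)^q=\int_\Sigma m(y)^r\langle f\rangle_y^q\,\si$, then
$$\sN^{-q}\int_\Sigma\cH(f\si)^qu\le\cT(f)^q+Ck\kappa,\qquad\sN^{-q}\int_{\Sigma^c}\cH(f\si)^qu\le Ck\kappa.$$
\end{lem}

\begin{proof}
Choose $\kappa\to0$ with $\kappa^2$ larger than both $\ep L$ and the $o(1)$ of Lemma \ref{window}. Let $m_j=(1+\kappa)^j$. Cut each annulus into the pieces $m_j\le S(x)\le m_{j+1}$, remove an interval of length $4L$ from both ends of each piece, and let $\Sigma$ be what remains. On one annulus, $\sN^{-q}\cH(f\si)^qu\,dy=\cM_f(S)^qd\nu$. By \eqref{bliss},
$$\sum_j\cM_f(m_{j+1})^qm_j^{-s}\ls\frac1\kappa,\qquad\int_0^\infty\big(\cM_f((1+\kappa)m)^q-\cM_f(m)^q\big)\frac{dm}{m^{s+1}}\ls\kappa.$$
Bound $\cM_f$ by $\cM_f(m_{j+1})$ on the $j$th piece. Then use \eqref{unit} on the removed parts and Lemma \ref{window} on the rest.
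\end{proof}

\begin{lem}\label{reduce}
Let $f,g\ge0$ have norm one in $L^p(\si)$ and $L^{q'}(u)$, and let $0<R\le\infty$. There are a system with radii at most $R$, a set $\Sigma$ as in Lemma \ref{hardy}, and a set $\Sigma'$ with $\si(\Sigma')\le o(1)\si(\bigcup B_y)$, such that
\begin{equation}\label{form}
\frac1\sN\iint_{|y-y'|\le R}\frac{(gu)(y)(f\si)(y')}{|y-y'|^\la}\le\cT(f\one_{\Sigma'^c})\,\|g\one_\Sigma\|+\sB\,\|f\one_{\Sigma'}\|\,\|g\one_{\Sigma^c}\|+o(1).
\end{equation}
The norms are those of $L^p(\si)$ and $L^{q'}(u)$. If $q<p'$, then $\Sigma'=\emptyset$. The outer ball of each annulus meets the support of $f$.
\end{lem}

\begin{proof}
For a ball $B$, H\"older's inequality gives
\begin{equation}\label{onescale}
|B|^{-\la/n}\int_Bf\si\int_Bgu\ls K\|f\one_B\|\,\|g\one_B\|.
\end{equation}
Since $p\le q$, each dyadic range of values of $|y-y'|$ contributes $O(K)$ to the double integral.

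Fix $0<\de<1$, and let $\varrho(y)$ be the least radius with $\int_{B(y,\varrho(y))}f^p\si=\de$. This function is Lipschitz and tends to infinity at infinity. Choose successively disjoint open balls $B(z,\varrho(z))$, each of the least possible radius. Their centers form a set $Z$ of at most $1/\de$ points, and $d_Z(y):=\operatorname{dist}(y,Z)\le2\varrho(y)$ for all $y$. Cover $Z^c$ by Whitney balls $B_j=B(y_j,d_Z(y_j)/10)$ such that the $5B_j$ have bounded overlap. The pairs with $|y-y'|<d_Z(y)/20$ contribute at most
$$N(w)\sum_j\|f\one_{5B_j}\|\,\|g\one_{5B_j}\|\ls\de^{1/p-1/q}\,\sN.$$

With an error at most $K$, we may restrict $|y-y'|$ to a compact subinterval of $(0,R]$. Remove from it the intervals $(10^{-3}|z-z'|,10^3|z-z'|)$ for distinct $z,z'\in Z$. This costs $C_\de K$ and leaves at most $C_\de$ intervals $[r_0,R_0]$. For each of them, $Z$ splits into clusters of diameter at most $10^{-3}r_0$ and at mutual distances at least $10^3R_0$. Pick a point $z$ in each cluster. All the annuli $r_0\le|y-z|\le R_0$ obtained in this way form a system.

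Take a remaining pair with $|y-y'|\in[r_0,R_0]$. For one of the points $z$ picked, the larger $r_+$ and the smaller $r_-$ of $|y-z|$ and $|y'-z|$ satisfy $\frac12|y-y'|\le r_+\le22|y-y'|$. Hence
$$|y-y'|^{-\la}\le r_+^{-\la}+Cr_-r_+^{-\la-1}.$$
The last kernel contributes $O(K)$, because by \eqref{onescale} its norm between the $i$th and $j$th dyadic annuli about $z$ is $O(2^{-|i-j|}K)$. The pairs with $r_+\notin[r_0,R_0]$ also contribute $O(K)$. So the double integral is at most
\begin{equation}\label{twohardy}
\int\cH(f\si)\,gu+\int\cH(gu)\,f\si+C\de^{1/p-1/q}\sN+C_\de K.
\end{equation}
Annuli whose outer ball misses the support of $f$ can be dropped. We let $\de\to0$ so slowly that all errors containing $C_\de$, or the number $k\le C_\de$ of annuli, remain $o(\sN)$.

Apply Lemma \ref{hardy} to the first term of \eqref{twohardy}, and the same lemma for $(w^{-1},q',p')$ to the second. If $q<p'$, the analog of $\sN$ for the second term is $\approx t^{(1+s)/q}=o(\sN)$, and we are done.

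If $q=p'$, the constants are the same for both terms. Let $\Sigma'$ be the set given by Lemma \ref{hardy} for $u$. For $y'\in\Sigma'$ we have $u(e^LB_{y'})\le2u(B_{y'})$. Since $1\le u(B)\si(B)^s|B|^{-1-s}\ls t$ for all balls, it follows that
$$\si(B_{y'})\le\ep\,\si(e^LB_{y'}).$$
Thus $\si(\Sigma')\le k\ep\,\si(\bigcup B_y)$. If $y\in\Sigma$ and $y'\in\Sigma'\cap B_y$, then $e^LB_{y'}\subset B_y$. This is clear if the two points are in different annuli, and otherwise it follows from the last display and \eqref{quiet}. Therefore $\si(\Sigma'\cap B_y)\le k\ep\,\si(B_y)$, and for $1<\beta<p$,
$$\langle f\one_{\Sigma'}\rangle_y\le(k\ep)^{1/\beta'}\langle f^\beta\rangle_y^{1/\beta}\qquad(y\in\Sigma).$$
By \eqref{tree} for the exponents $p/\beta$ and $q/\beta$, $\cT(f\one_{\Sigma'})=o(1)$. So the first term of \eqref{twohardy} gives the first term of \eqref{form}. The second follows by symmetry and \eqref{tree}.
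\end{proof}

Take $R=\infty$ and put $\vartheta=\|f\one_{\Sigma'}\|^p$. By \eqref{tree} and H\"older's inequality, the right side of \eqref{form} is at most
\begin{equation}\label{split}
\sB\big((1-\vartheta)^{q/p}+\vartheta^{q/p}\big)^{1/q}+o(1)\le\sB+o(1).
\end{equation}
This proves the upper bound in Theorem \ref{asym}. It also shows that $\sB_\ep\to\sB$.

\section{Almost extremal weights}\label{almost}

In this section and the next we consider a sequence $\ep\to0$, with weights $w$ and functions $f\ge0$ such that
\begin{equation}\label{hyp}
[w]\le t=[w_\ep],\qquad\|f\|_{L^p(\si)}=1,\qquad\|I_\al(f\si)\|_{L^q(u)}\ge\sN\sB_\ep.
\end{equation}
Theorem \ref{exact} will follow once we show that, along a subsequence, the last inequality is an equality and $w$ has the stated form.

Apply Lemma \ref{reduce} with the function $g$ that norms $I_\al(f\si)$. By \eqref{split}, along a subsequence, $\vartheta\to0$ or $\vartheta\to1$. In the second case $q=p'$ and $\|g\one_\Sigma\|\to0$, and we replace $(w,f,\Sigma)$ by $(w^{-1},g,\Sigma')$. The estimate of \eqref{twohardy} is symmetric under this change, and the norm in \eqref{hyp} does not decrease. So we may assume that $\cT(f)\to\sB$.

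\begin{lem}\label{structure}
After multiplying the weights by constants and passing to a subsequence, there are an extremal $\phi$ of \eqref{bliss} with norm one, numbers $m^*\to\infty$, and balls $B^0$ of radius $e^{x_0}$, such that $\si(e^{4L}B^0)\sim\si(B^0)\to0$ and, uniformly for centers $z\in2B^0$,
\begin{enumerate}
\item $\cM_f(m)\to\int_0^m\phi$ for each $m>0$;
\item $S(x+L)\le(1+o(1))S(x)$ whenever $x\ge x_0+2$ and $S(x)\le m^*$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{tree}, $f^*$ is a maximizing sequence for \eqref{bliss}. Multiplying $w$ by a constant and renormalizing $f$ dilates $f^*$. Since
$$\int m^r(f^{**})^q\le\sup_m\big(m^{1/p}f^{**}\big)^{q-p}\int(f^{**})^p,$$
Hardy's inequality lets us arrange that $f^{**}(1)\gtrsim1$. By Helly's theorem and the bound $f^*\le m^{-1/p}$, a subsequence satisfies $f^*\to\phi\neq0$ a.e.\ and $f^{**}\to\phi^{**}$ locally uniformly. The Brezis--Lieb lemma \cite{BL} gives $1\le\|\phi\|_p^q+(1-\|\phi\|_p^p)^{q/p}$. So $\|\phi\|_p=1$, the convergence is strong, and $\phi$ is an extremal. In particular it is strictly decreasing.

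All the inequalities leading to \eqref{tree}, restricted to $\Sigma$, are now asymptotic equalities. Hence $\pi_*(\one_\Sigma\si)-dm\to0$ in variation on compact intervals, and for each $m>0$ there are points $y\in\Sigma$ with $m(y)\to m$ and $\langle f\rangle_y\to\phi^{**}(m)$. Call the corresponding balls $B^{(m)}$. If $m<m'$ and $B^{(m)}$, $B^{(m')}$ were disjoint infinitely often, then $\int_0^{m+m'}\phi\ge\int_0^m\phi+\int_0^{m'}\phi$, which is false. So eventually $B^{(m)}\subset B^{(m')}$.

Fix a finite grid $m_0<\dots<m_l$ and take $B^0=B^{(m_0)}$. Let $z\in2B^0$ and let $e^{x'}$ be the radius of $B^{(m_j)}$. For $x'+2\le x\le x'+4L-1$ we have $B^{(m_j)}\subset B(x)\subset e^{4L}B^{(m_j)}$. By \eqref{quiet}, $S(x)\to m_j$ and $\int_{B(x)}f\si\to\int_0^{m_j}\phi$ on this interval, whose length exceeds $L$. The lemma follows by a diagonal argument, with $m_0\to0$, $m_l\to\infty$, and $\max m_{j+1}/m_j\to1$.
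\end{proof}

We fix a small $\eta>0$, to be chosen at the end in terms of $n,p,q$. The quantities $o(1)$ and $c_\eta>0$ may depend on $\eta$, but the other constants will not.

\begin{lem}\label{cuts}
There are a center $z\in2B^0$ and an interval $J=[x_-,x_+]$, possibly unbounded, such that $S(x_-+2)\to0$, $S(x_+-1)\to\infty$, and
\begin{equation}\label{slow}
S(x+L)\le e^\eta S(x)\qquad(x\in J).
\end{equation}
Write $S_\pm=S(x_\pm)$ and $B_-=B(x_-+2)$. If $x_+$, respectively $x_-$, is finite, then
\begin{equation}\label{gain}
\nu[x_+,\infty)\le(1-c_\eta)\frac{S_+^{-s}}s,\qquad\int_{B_-}Y_{\one_{B_-}}^q\,d\nu\le(1-c_\eta)\frac{S_-^{r+1}}{r+1}.
\end{equation}
\end{lem}

\begin{proof}
Call a ball $B$ \emph{calm} if $\si(e^{4L}B)\le e^\eta\si(B)$. Let $x_j=x_0-2Lj$. Starting from $B^0$, choose for as long as possible a calm ball $B^{j+1}$ of radius $e^{x_{j+1}}$ that meets $B^j$. Let $z$ be the center of the last ball $B^l$, or the limit of the centers if there is no last ball. Then $z\in2B^j$ for all $j$, so $S$ varies by a factor at most $e^\eta$ on each interval $[x_j+2,x_j+4L-1]$.

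If the process does not stop, let $x_-=-\infty$. Otherwise choose $x_-\in[x_l+2L+1,x_l+3L]$ with $S(x_-+3)\le e^{C/L}S(x_-)$. Let $x_+$ be the least $x\ge x_0+2$ with $S(x+L)\ge e^\eta S(x)$, or $\infty$ if there is none. The first assertions follow from Lemma \ref{structure}. The first inequality in \eqref{gain} follows from \eqref{unit} on $[x_+,x_++L]$ and Lemma \ref{window} beyond it.

For the second, let $B\subset B(x_-+3)$ have radius $R=e^{x_l-2L}$. If $B$ meets $B^l$, then it is not calm and $e^{4L}B\subset B(x_-)$. If it does not, then $\si(B)\le(e^\eta-1)\si(B^l)$. In both cases $\si(B)\le e^{-\eta}S_-$.

Apply Lemma \ref{reduce} with this $R$ to the normalized function $\one_{B_-}$ and any $g$ supported in $B_-$. The pairs with $|y-y'|>R$ contribute $O(LK)=o(\sN)$. All the balls $B_y$ lie in $B(x_-+3)$, so $\si(\Sigma')=o(S_-)$, and they satisfy $m(y)\le e^{-\eta}S_-$. By Lemma \ref{rearr}, the integral in \eqref{gain} is at most
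$$\int_0^{S(x_-+3)}\min\{m,e^{-\eta}S_-\}^r\,dm+o(S_-^{r+1}).\qedhere$$
\end{proof}

\section{Proof of the exact bound}\label{proof}

We take $z=0$. Terms attached to an infinite endpoint of $J$ are understood to be absent.

\subsection{A comparison function}
Let $\tilde\si$ equal $\si$ on $J$. On each side of $J$, let it be the multiple of $|y|^{\ep-n}$ for which $a=1$ there and $S$ is unchanged on $J$. Until \S\ref{end}, the letters $S$ and $a$ refer to $\tilde\si$. Put
$$\psi=\ep^{-1}\log S,\qquad b=\psi'-1=\bar a-1,\qquad D=s(a-1)+a^{-s}-1\ge0.$$
By \eqref{slow}, \eqref{unit}, and Jensen's inequality,
\begin{equation}\label{clock}
\ep|\psi(x+\tau)-\psi(x)|\le2\eta\Big(1+\frac{|\tau|}L\Big),\qquad\int_x^{x+1}\ov{a^{-s}}\ls1,\qquad\int_x^{x+1}\psi'\gtrsim1.
\end{equation}
We compare with the power weight through $\xi=\psi(x)$, that is, $m=S(x)$. A function of $\xi$ or $m$ is evaluated at this point whenever it appears as a function of $X$. Its derivatives and convolutions are taken in $\xi$.

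Let $A_-$ be the $\si$-mean of $f$ on $B_-$, and write
$$f=f_1+f_-+f_+,\qquad f_-=(f-A_-)\one_{B_-},\qquad f_+=f\one_{x>x_+-1}.$$
The function $f_1$ has the same norm in $L^p(\si)$ and $L^p(\tilde\si)$. Let $\cM$ be the function $\cM_{f_1}$ for $\tilde\si$, and let $U=\int_0^mf^\circ$ be its least concave majorant in the variable $m$. Thus $f^\circ$ is the level function of Halperin \cite{Hal}. It is nonincreasing, and it is a conditional expectation of $f_1$: one averages over spheres and then over the components of $\{U>\cM\}$, which are bounded because $\cM\le m^{1/p'}$. Put
$$Z=U-\cM\ge0,\qquad A=U/m\ge f^\circ,\qquad\Delta=\sB_\ep^q-\|T_0f^\circ\|_q^q\ge0.$$
Note that $A^pm\le1$. By Lemma \ref{structure}, \eqref{mono}, and Fatou's lemma, $\Delta\to0$. The elementary estimate
\begin{equation}\label{breg}
h_1^p-h_2^p-ph_2^{p-1}(h_1-h_2)\approx(h_1^{p/2}-h_2^{p/2})^2\qquad(h_1,h_2\ge0)
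\end{equation}
gives
\begin{equation}\label{deficit}
\int f_+^p\si+\int_{B_-}(f^{p/2}-A_-^{p/2})^2\si+\int\big(f_1^{p/2}-(f^\circ)^{p/2}\big)^2\tilde\si\ls1-\|f^\circ\|_p^p\ls\Delta.
\end{equation}

Lemma \ref{invert} loses derivatives, so we need a smooth substitute for $U$.

\begin{lem}\label{smooth}
We can write $U=U_1+P$, where $|P|+|U_1^{(j)}|\ls\ep U$ for $1\le j\le2n+5$, and
$$\int\frac{P^2+P'^2}{(\ep U)^2}\,U^q\frac{dm}{m^{s+1}}\ls\Delta.$$
\end{lem}

\begin{proof}
Let $h_0=f^\circ/\|f^\circ\|_p$. Let $g_i$ and $h_{i+1}$ be the multiples of $(T_0h_i)^{q-1}$ and $(T_0^*g_i)^{p'-1}$ with norm one in $L^{q'}$ and $L^p$. Then
$$\sB_\ep-C\Delta\le\|T_0h_i\|_q=\|T_0^*g_i\|_{p'}\int h_ih_{i+1}^{p-1}\le\|T_0^*g_i\|_{p'}\le\|T_0h_{i+1}\|_q\le\sB_\ep.$$
By \eqref{breg}, $\|h_i^{p/2}-h_{i+1}^{p/2}\|_2^2\ls\Delta$. Hence $\|h_i^{p/2}-(f^\circ)^{p/2}\|_2^2\le C_i\Delta$.

Say that a positive function $h$ of $\xi$ has order $\beta$ if $h(\xi+\tau)\ls h(\xi)$ for $|\tau|\le1$, and its $C^\beta$ norm on $[\xi-1,\xi+1]$ is $O(h(\xi))$. By \eqref{mono}, $T_0h_0$ has order zero. Taking powers and multiplying by $e^{O(\ep)\xi}$ preserve the order. Let $\al'=\frac12\min\{\al,1\}$. Since $|\bar k'(x)|\ls|x|^{\al'-2}$ near zero, the positive kernel $\bar k$ is the sum of a smooth function with derivatives $O(\bar k)$ and a compactly supported function with $L^1$ modulus of continuity $O(|\tau|^{\al'})$. So convolution with $\bar k$ or its reflection raises the order by any amount less than $\al'$. After a bounded number of steps, $\beta_0=\ep e^{\ep\xi}h_i$ has order $2n+4$.

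Let $\varrho$ be a smooth probability density supported in $[-1,1]$, and let $\tilde U=2\ep\,\varrho*U$. Then $U'\le\tilde U\approx\ep U$. Let $\Xi$ be smooth, with $\Xi(v)=v$ on $[0,1]$, $1\le\Xi(v)\le v$ for $v\ge1$, and $\Xi$ constant on $[2,\infty)$. The function $\beta_1=\tilde U\,\Xi(\beta_0/\tilde U)$ lies between $U'$ and $\beta_0$, and $|\beta_1^{(j)}|\ls\ep U$ for $0\le j\le2n+4$. Since $p<2$ and $U^qm^{-s}=(A^pm)^{q/p}\le A^pm$,
$$\Big(\frac{U'-\beta_1}{\ep U}\Big)^2U^qm^{-s-1}\le A^{p-2}\Big(f^\circ-\frac{\beta_1}{\ep m}\Big)^2\ls\big((f^\circ)^{p/2}-h_i^{p/2}\big)^2.$$
Now take $P=(\one_{(0,\infty)}-\varrho*\one_{(0,\infty)})*(U'-\beta_1)$. The kernel here is bounded and compactly supported, and $U_1'=\beta_1+\varrho*(U'-\beta_1)$. All the assertions follow.
\end{proof}

Define
$$H=U_1+\bar\ell*U_1'=(1+O(\ep))U,\qquad G=\ep H^qe^{-s\ep\xi}\approx\ep(A^pm)^{q/p},\qquad V=G/H.$$
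For each of these functions, the derivatives of orders $1$ to $2n+4$ are bounded by $C\ep$ times the function. Since $T_0f^\circ=H+P+\bar\ell*P'$, convexity gives
\begin{equation}\label{model}
\int G\,d\xi+q\int V(P+\bar\ell*P')\,d\xi\le\sB_\ep^q-\Delta.
\end{equation}
The distance from $w$ to a power weight will be measured by
$$\sD=\int GD\,dX,\qquad\sT=\int_{\psi(J)^c}G\,d\xi=\sT_-+\sT_+,$$
where $\sT_\pm$ are the integrals over the two half-lines. By \eqref{clock}, $G(1+a+a^{-s})$ is integrable for $dX$, so $\sD<\infty$. Let $U_\pm=U(\psi(x_\pm))$. Since $U$ is concave and nondecreasing in $m$,
\begin{equation}\label{tails}
\sT_-\ge(1-o(1))\frac{U_-^qS_-^{-s}}{r+1},\qquad\sT_+\ge(1-o(1))\frac{U_+^qS_+^{-s}}s.
\end{equation}

\subsection{Error terms}
Call a quantity \emph{negligible}, and denote it by $\cE$, if it is $O(\eta^c(\sD+\Delta))+o(\sT)$. For a small fixed $c$, let
$$\ee(x)=\exp\big(-c\,(\operatorname{dist}(x,\{x_-,x_+\})-L)_+\big).$$
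By \eqref{clock} and \eqref{tails}, for each fixed $\beta>0$,
\begin{equation}\label{edge}
\int G\,\ee^\beta(1+a^{-s})\,dX=O(\ep L\sT)=\cE.
\end{equation}

Let $\Theta(v)=\min\{v^2,|v|\}$, which is comparable to a convex function. Call a function $h(X)$ \emph{small} if $\int G\,\Theta(h)\,dX\ls\sD+\Delta$. Sums of small functions are small. By Jensen's inequality and \eqref{clock}, so are their images under the kernels $e^{-c|x-x'|}$ and, for small $c$, $|\ell|e^{c|x-x'|}$. Also,
\begin{equation}\label{product}
\int G\,|h_1|\min\{1,|h_2|\}\,dX\ls\sD+\Delta\qquad(h_1,h_2\text{ small}).
\end{equation}

Since $\Theta(a-1)+\Theta(a^{-s}-1)\ls D$, the functions $a-1$, $a^{-s}-1$, $b$, and
$$b^*(x)=\int e^{-c_*|x-x'|}|a(X')-1|\,dX'$$
are small. By Lemma \ref{smooth} and $1\ls a+D$, so are $P/(\ep H)$ and $P'/(\ep H)$. Let $\mu=\ep Sf_1a$ be the density of $f_1\tilde\si$ with respect to $dX$. We claim that
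\begin{equation}\label{musmall}
(\mu-U_1')/(\ep H)\quad\text{is small}.
\end{equation}
Indeed, $\mu-U_1'=\ep Uah+(a-1)U'+P'$ with $h=(f_1-f^\circ)/A$. We have $\Theta(ah)\ls a\Theta(h)+D$, $Ga\,dX\ls A^p\,d\tilde\si$, and $A^p\Theta(h)\ls(f_1^{p/2}-(f^\circ)^{p/2})^2$. So \eqref{musmall} follows from \eqref{deficit}.

Shifts $\tau$ will be integrated against $\bar\ell$, $\varphi$, or $\cK$. We fix $c_*$ so small that these kernels absorb a factor $e^{10c_*|\tau|}$, and we write $\ls_\tau$ when such a factor is omitted. Put
$$\de_\tau(x)=\psi(x+\tau)-\psi(x)-\tau=\int_0^\tau b(x+\tau')\,d\tau'.$$
Then $|\de_\tau|\le e^{c_*|\tau|}b^*$. By \eqref{clock}, if $|W'|\ls\ep G$, then
\begin{equation}\label{shift}
|W(\psi(x+\tau))-W(\psi(x)+\tau)|\ls_\tau\ep b^*G,\qquad\ep b^*\ls\eta\min\{1,b^*\}.
\end{equation}
The same holds with $V$ in place of $G$. By \eqref{product}, $\int G|h|\,\ep b^*dX=\cE$ for small $h$.

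\subsection{Use of the $A_{p,q}$ condition}

\begin{lem}\label{multiplier}
If $|(W-G)^{(j)}|\ls\ep G$ for $0\le j\le2n+3$, then $\sD\le s\int Wb\,dx+\cE$.
\end{lem}

\begin{proof}
Fix $x$ and let $\si_x$ be the multiple of $|y|^{\ep-n}$ with $\si_x(B(x))=S(x)$. On the sphere $|y|=e^{x+\tau}$ we have $\tilde\si=e^{\ep\de_\tau}a\,\si_x$. Consider the balls $B=B(\rho e^x\theta,e^x)$, and put $\beta(x,\theta)=\tilde\si(B)/\si_x(B)-1$.

Each of these balls lies between $B(x-C\log\frac1\ep)$ and $B(x+1)$. Hence $|\beta|\ls\ep\int|a-1|\,dX$, the integral being over the annulus between them. If $c_*$ is small, this gives $|\beta|\ls\min\{\eta,\ep^{1/2}b^*\}$. Moreover, the mean of $\tilde\si(B)$ in $\theta$ is $-\int S(x+\tau)\,d\chi(\tau)$, so
$$\bar\beta=\int(e^{\ep\de_\tau}-1)\,d\varpi\ge\ep\int\de_\tau\,d\varpi.$$

Since $B$ is extremal for $w_\ep$, we have $u(B)\si(B)^s\le\si_x^{-s}(B)\,\si_x(B)^s$. Averaging in $\theta$ gives
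\begin{equation}\label{constraint}
\int\varphi(\tau)e^{-s\ep\de_\tau}\,\ov{a^{-s}}(x+\tau)\,d\tau\le\ov{(1+\beta)^{-s}}+C\ee(x).
\end{equation}
Let us check that the last term accounts for the change of weight. Within distance $L$ of $x_\pm$, the left side is $O(1)$ by \eqref{clock}. For the other $x\in J$ we have $\tilde\si(B)=\si(B)$, and the part of the integral with $x+\tau<x_-$ is $O(\ee)$. For the other $x\notin J$ we have $\beta=0$, and the integrand equals $\varphi$ except on a set contributing $O(\ee)$.

In \eqref{constraint} use
$$e^{-s\ep\de_\tau}\ge1-s\ep\de_\tau,\qquad\ov{a^{-s}}=1-sb+\bar D,\qquad(1+\beta)^{-s}\le1-s\beta+C\beta^2.$$
By the definition of $\cK$, we obtain
\begin{align*}
\int\varphi(\tau)\bar D(x+\tau)\,d\tau\le{}&s\int\cK(\tau)b(x+\tau)\,d\tau\\
&+s\int\varphi(\tau)\,\ep|\de_\tau|\,\big|\ov{a^{-s}}(x+\tau)-1\big|\,d\tau+C\ov{\beta^2}+C\ee.
\end{align*}
The integral of the second line against $G\,dx$ is negligible.

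Let $\Lambda=\Upsilon*(1-\partial^2)^{n+1}W$. By Lemma \ref{invert},
$$\cK*\Lambda=W,\qquad\Lambda=(1+o(1))G>0,\qquad|\Lambda'|\ls\ep G.$$
Multiply the last inequality by $\Lambda(\psi(x))$ and integrate. The left side is at least $(1-C\eta)\sD$, by \eqref{clock}. By \eqref{shift}, the first term on the right becomes
$$s\int b(x)\int\cK(\tau)\Lambda(\psi(x-\tau))\,d\tau\,dx=s\int Wb\,dx+\cE.\qedhere$$
\end{proof}

\subsection{The estimate on $J$}
Let $Y=\int k(\cdot,X')\mu(X')\,dX'=U-Z+\ell\mu$, where $\ell$ also denotes the operator with that kernel.

\begin{lem}\label{middle}
We have $\displaystyle\int_JY^qd\nu\le\sB_\ep^q-\Delta-\sD/s-\sT+\cE$.
\end{lem}

\begin{proof}
Define $E$ by $Y+Z=H(1+E)$, that is,
$$HE=P+\ell\mu-\bar\ell*U_1'.$$
The function $E/\ep$ is small. This follows from \eqref{musmall} and the bound
$$|U_1'(\psi(x+\tau))-U_1'(\psi(x)+\tau)|\ls_\tau\ep Hb^*.$$

\emph{Step 1: large values of $E$.} Let $\mathcal B=\{a>2\}\cup\{f_1>2A\}$, a subset of $J$. Off this set, $\mu\le4\ep U$. So
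$$|E|\le C\ep+E^\sharp,\qquad HE^\sharp=|\ell|(\mu\one_{\mathcal B}).$$
Between the annuli $[j,j+1]\cap J$ and $[i,i+1]\cap J$, the kernel $|\ell|$ has norm $O(e^{-c|i-j|})$ from $L^p(\si)$ to $L^q(\nu)$. For $|i-j|\le2$ this follows from $|\ell|\ls k$ and \eqref{lmpt}. Otherwise it follows from H\"older's inequality, \eqref{unit}, and \eqref{clock}. By \eqref{deficit},
$$F_j:=\int_{\mathcal B\cap[j,j+1]}f_1^p\si\ls\Delta_j+(A^pS)(j)\;\ep\int_{[j,j+1]}a\one_{a>2}\,dX,\qquad\sum\Delta_j\ls\Delta.$$
The factor $\ep\int a\one_{a>2}$ is both $O(\eta)$ and $O(\ep\int_{[j,j+1]}D)$. Therefore
\begin{equation}\label{bad}
\int_J(HE^\sharp)^qd\nu\ls\sum F_j^{1+r}\ls\Delta^{1+r}+\eta^r\sD\ls\eta^r(\sD+\Delta).
\end{equation}

\emph{Step 2: removal of the nonlinear terms.} Let $\kappa=\eta^{r/(2q)}$. Then
$$a^{-s}(1+E)^q-a^{-s}-qE\ls
\begin{cases}\kappa\min\{1,|E|/\ep\}\,(|E|+|a^{-s}-1|),&|E|\le\kappa,\\
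\kappa^{-q}a^{-s}(E^\sharp)^q+\ep\,\Theta(E/\ep),&|E|>\kappa.\end{cases}$$
By \eqref{product} and \eqref{bad}, the integral of the right side over $J$ against $G\,dX$ is negligible. Since $k\ge2^{-\la}$ for $x'<x$, we have $Y+Z\gtrsim H$. Thus $Y^q\le H^q(1+E)^q-cH^{q-1}Z$. Off $J$ we have $a=1$ and $|E|\le\ep(1+\Theta(E/\ep))$, so $\int_{J^c}G(a^{-s}+qE)\,dX=\sT+\cE$. Altogether,
\begin{equation}\label{linear}
\int_JY^qd\nu+\sT\le\int G(a^{-s}+qE)\,dX-c\int_JVZa^{-s}dX+\cE.
\end{equation}

\emph{Step 3: the linear terms.} Since $d\xi=(1+b)\,dx$,
\begin{equation}\label{zero}
\int Ga^{-s}dX=\int G\,d\xi+\sD-(1+s)\int Gb\,dx.
\end{equation}
Also $\int VPb\,dx=\cE$ by \eqref{product}, and so
\begin{equation}\label{first}
\begin{split}
\int GE\,dX={}&\int V(P-\bar\ell*U_1')\,d\xi+\int V(\bar\ell*U_1')\,b\,dx\\
&+\iint\bar\ell(\tau)\,\bar\mu(x)V(\psi(x+\tau))\,d\tau\,dx+\cE.
\end{split}
\end{equation}
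In the double integral, first replace $\psi(x+\tau)$ by $\psi(x)+\tau$. As $\bar\mu\,dx=(U'-Z')\,d\xi$, an integration by parts shows that the result is
$$\int V(\bar\ell*U')\,d\xi+O\Big(\ep\int VZ\,d\xi\Big).$$

It remains to consider the difference $V(\psi(x+\tau))-V(\psi(x)+\tau)$. In its contribution we may replace $\bar\mu$ by $U_1'$, by \eqref{musmall} and \eqref{shift}. We may then replace the difference by $V'(\psi(x)+\tau)\de_\tau$, since the error is $\ls_\tau\ep V\Theta(b^*)$. This leaves
$$\iint\bar\ell(\tau)\int_0^\tau U_1'(\psi(x))\,V'(\psi(x)+\tau)\,b(x+\tau')\,d\tau'\,d\tau\,dx.$$
Translate $x$ by $-\tau'$ and replace $\psi(x-\tau')$ by $\psi(x)-\tau'$. The error in the inner integral is $\ls_\tau\ep^2G|b|\min\{1,b^*\}$, again negligible. Thus \eqref{first} becomes
$$\int GE\,dX=\int V(P+\bar\ell*P')\,d\xi+\int W_1b\,dx+O\Big(\ep\int VZ\,d\xi\Big)+\cE,$$
where
$$W_1(\xi)=V(\bar\ell*U_1')(\xi)+\int\bar\ell(\tau)\int_0^\tau U_1'(\xi-\tau')V'(\xi-\tau'+\tau)\,d\tau'\,d\tau.$$
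We have $|W_1^{(j)}|\ls\ep G$ for $0\le j\le2n+3$. Since $a\ls a^{-s}+D$ and $VZ\ls G$,
$$\ep\int VZ\,d\xi\ls\ep\int_JVZa^{-s}dX+\ep(\sD+\sT),$$
and the first term is absorbed by the negative term in \eqref{linear}.

Combining \eqref{linear}, \eqref{zero}, and \eqref{model}, we arrive at
$$\int_JY^qd\nu+\sT\le\sB_\ep^q-\Delta+\sD-(1+s)\int\Big(G-\frac{qW_1}{1+s}\Big)b\,dx+\cE.$$
Lemma \ref{multiplier} completes the proof.
\end{proof}

\subsection{Conclusion}\label{end}

\begin{proof}[Proof of Theorem \ref{exact}]
We return to the original weight. For every $\kappa>0$,
$$|f-A_-|^p\le\kappa A_-^p+C_\kappa(f^{p/2}-A_-^{p/2})^2.$$
Also $A_-S_-\le U_-$. Hence \eqref{lmpt}, \eqref{deficit}, and \eqref{tails} give
\begin{equation}\label{pm}
\int(|Y_{f_-}|^q+Y_{f_+}^q)\,d\nu\ls\|f_-\|_{L^p(\si)}^q+\|f_+\|_{L^p(\si)}^q=o(\Delta+\sT).
\end{equation}

Consider first the region $J'=[x_-+1,x_+]$, and let $R=|Y_{f_1}-Y|+|Y_{f_-}|+Y_{f_+}$. The measures $f_1(\si-\tilde\si)$ and $f_-\si$ have total mass zero and variation $O(U_-)$. So the first two terms of $R$ are $O(e^{x_--x}U_-)$, for $x\ge x_-+1$ and $x\ge x_-+3$ respectively. The potential $I_\al(f_+\si)$ is comparable to a constant on $B(x_+-2)$, and for $x\in J$ with $x\le x_+-L$,
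$$\frac{u(B(x+1))}{u(B(x_+-2))}\ls t\,e^{-\la q(x_+-x)}\Big(\frac{S_+}{S(x)}\Big)^s\ls e^{-(x_+-x)/2}.$$
With \eqref{pm} and \eqref{unit}, these bounds give $\int_{J'}R^q\ee^{-1}d\nu=o(\Delta+\sT)$, where the integral is read as zero if $J=\R$. Since $Y\ls H(1+E^\sharp)$, Young's inequality yields
$$Y_f^q\le Y^q+C\big(H^q\ee^{1/(q-1)}+R^q\ee^{-1}+(HE^\sharp)^q\big).$$
By \eqref{edge}, \eqref{bad}, and Lemma \ref{middle},
\begin{equation}\label{inside}
\int_{J'}Y_f^q\,d\nu\le\sB_\ep^q-\Delta-\sD/s-\sT+\cE.
\end{equation}

For $x>x_+$ we have $Y_{f_1}\le(1+Ce^{x_+-x})U_+$. By \eqref{gain}, \eqref{unit}, and \eqref{tails}, the integral of $Y_{f_1}^q\,d\nu$ over this region is at most $(1-c_\eta+o(1))\sT_+$.

For $x<x_-+1$, write $f_1=A_-\one_{B_-}+f_2$. In this region
$$I_\al(f_2\si)\ls\int_{x_-}^\infty e^{-\la x'}\bar\mu(x')\,dx'\ls e^{-\la x_-}U_-,$$
so the integral of $Y_{f_2}^q\,d\nu$ is $O(\ep\sT_-)$ by \eqref{unit}. By \eqref{gain} and \eqref{tails}, the integral of $Y_{f_1}^q\,d\nu$ is then at most $(1-c_\eta+o(1))\sT_-$.

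Using \eqref{pm} in these two regions and adding \eqref{inside}, we conclude that
$$\int Y_f^q\,d\nu\le\sB_\ep^q-\Delta-\sD/s-\tfrac12c_\eta\sT+C\eta^c(\sD+\Delta)+o(\sT).$$
Recall that $s\le1$, and choose $\eta$ with $C\eta^c<1/2$. By \eqref{hyp}, the left side is at least $\sB_\ep^q$. So for small $\ep$ there is equality in \eqref{hyp}, and $\sT=\sD=0$. Since $G>0$, this means that $J=\R$ and $a=1$ almost everywhere. Thus $\si$ is a multiple of $|y|^{\ep-n}$, as required.
\end{proof}

\section{Examples}\label{examples}

\begin{proof}[Proof of the lower bound in Theorem \ref{asym}]
Let $\Omega$ be admissible. Replacing it by $(1-1/j)\min\{\Omega,j\}+c/j$ and letting $j\to\infty$, we see that it suffices to consider $\Omega$ bounded above and below. Take
$$\si=\Omega^{-1/s}|y|^{\ep-n},\qquad S(x)=Me^{\ep x},\qquad M=\omega\,\ov{\Omega^{-1/s}}/\ep.$$
By homogeneity, $[w]$ can be computed on balls (or cubes) $Q$ of measure one. If $0\in Q$, then $u(Q)\le1+o(1)$ and $\si(Q)\le(1+o(1))M$. If $Q$ is close to the origin, a slight enlargement contains the origin. If $Q$ stays away from it, $u(Q)\si(Q)^s$ is bounded. Thus $[w]\le(1+o(1))M^s$.

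Let $f=\phi(S)$ with $\phi$ an extremal of \eqref{bliss}. Then $Y_f\ge(1+e^{-L})^{-\la}\cM_f(e^{-\ep L}S)$. The image of $|y|^{-\la q}u\,dy$ under $S$ is $(\bar\Omega/\ov{\Omega^{-1/s}})M^{1+s}m^{-s-1}dm$. Therefore
$$N(w)^q\ge(1-o(1))\,\sB^q\,\big(\bar\Omega/\ov{\Omega^{-1/s}}\big)\,(M^s)^{1+1/s}.$$
Since $M$ takes all large values, the lower bound follows.
\end{proof}

For Theorem \ref{flat} we use two facts about the unweighted inequality. Its normalized maximizing sequences are relatively compact up to translations and dilations (Lions \cite[Theorem 2.1]{Lions}). Its nonnegative extremals are smooth, radial about some point, and strictly decreasing (Lieb \cite{Lieb}, Hang \cite[Theorem 1.1]{Hang}).

\begin{proof}[Proof of Theorem \ref{flat}]
Suppose that $e^{\de l}$ is extremal along a sequence $\de\downarrow0$, where $l=\pm\log|y|$. Write $\Var_B$ and $\Cov_B$ for the variance and covariance with respect to normalized Lebesgue measure on a ball $B$, and let $\|h\|_*^2=\sup_B\Var_Bh$. By the John--Nirenberg inequality, uniformly for bounded $\|h\|_*$,
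\begin{equation}\label{jn}
\log[e^{\de h}]=\tfrac12q(q+p')\,\de^2\|h\|_*^2+O(\de^3).
\end{equation}

\emph{Step 1: the variance of $l$ on $B(\rho e_1,1)$ is strictly decreasing for $\rho\ge1$.} It is the variance of $\log|e_1+y/\rho|$ on the unit ball. Condition on $|y|$ and put $v=|y|/\rho$. The conditional variance is that of $\frac12\log(1+\frac{2v}{1+v^2}\theta_1)$. It increases strictly with $v\le1$, because the differences between the values of this function do. The conditional mean $M(v)$ satisfies $vM'(v)=\frac{n-2}n\Gamma_{1/v}(-2)$, by the divergence theorem. This has constant sign and nondecreasing modulus, so the variance of $M(|y|/\rho)$ is nonincreasing in $\rho$.

\emph{Step 2: the first variation of the norm.} For probability densities $F,G$ on $\R^n$, let
$$\mathcal I(h;F,G)=\log\iint G(y)^{1/q'}\,\frac{e^{h(y)-h(y')}}{|y-y'|^\la}\,F(y')^{1/p}\,dy\,dy'.$$
This is convex in $h$, and its supremum over $F,G$ is $\log N(e^h)$. Choose $F_\de,G_\de$ within $\de^2$ of the supremum for $h=\de l$. Let $\mathbb E_\de$ be the expectation for the probability measure proportional to the integrand.

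Since $N(e^{\pm cl})<\infty$, convexity shows that $(F_\de,G_\de)$ is a maximizing sequence for $h=0$, and $l(y)-l(y')$ has uniformly bounded exponential moments. After dilations and along a subsequence, $F_\de(\cdot+y_\de)\to F$ and $G_\de(\cdot+y_\de)\to G$ in $L^1$, where either $y_\de=0$ or $|y_\de|\to\infty$. The limits are bounded and satisfy
$$I_\al(F^{1/p})=N(1)G^{1/q},\qquad I_\al(G^{1/q'})=N(1)F^{1/p'}.$$
It follows that, for bounded $h$,
$$\mathbb E_\de[h(y-y_\de)-h(y'-y_\de)]\to\int h(G-F).$$
We have $F\ne G$. Otherwise, with $\beta=1/p-1/q'=1/q-1/p'>0$, we would have $I_\al(F^{1/p})<F^\beta I_\al(F^{1/q'})$ at the maximum point of $F$, contradicting the two equations. So there is a bounded $h_0$, with compact support in $\R^n\setminus\{0\}$, such that $\int h_0(G-F)=2$.

\emph{Step 3: a better weight.} If $|y_\de|\to\infty$, let $h=h_0(\cdot-y_\de)$. If $y_\de=0$, let $h=h_0\pm c\varrho^{-n}\one_{B(0,\varrho)}$, with the sign that appears in $l$ and with $c$ so small that $\int h(G-F)\ge1$ for all $\varrho$. Given $\eta>0$, we can arrange that
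\begin{equation}\label{cov}
\Cov_B(l,h)\le\eta\|l\|_*^2\quad\text{for all closed balls }B\ni0.
\end{equation}
In the first case this holds for small $\de$, since only very large such balls meet the support of $h$. In the second case, $\Cov_B(l,h_0)$ is bounded, vanishes for small balls, and tends to zero for large ones. The covariance of $l$ with the added term is nonpositive, because the two functions are monotone in $|y|$ in opposite directions. It tends to $-\infty$ like $\log\varrho$ as $\varrho\to0$, uniformly for radii in a compact subset of $(0,\infty)$. So \eqref{cov} holds for some fixed $\varrho$.

With $2\eta$ in place of $\eta$, \eqref{cov} extends to the balls a slight enlargement of which contains the origin. On all other balls $\Var_Bl$ stays below $\|l\|_*^2$ by a fixed amount, by Step 1. Hence $\|l+\kappa h\|_*\le(1+3\eta\kappa)\|l\|_*$ for some fixed small $\kappa>0$. By \eqref{jn}, the weight
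$$w=\exp\Big(\de\,\frac{l+\kappa h}{1+4\eta\kappa}\Big)$$
satisfies $[w]\le[e^{\de l}]$ for small $\de$. On the other hand, Jensen's inequality for $\mathbb E_\de$ gives
$$\log N(w)\ge\log N(e^{\de l})-\de^2+\de\kappa\big(\tfrac12-C\eta\big).$$
If $\eta$ was chosen small enough, then $N(w)>N(e^{\de l})$ for small $\de$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO1} R. Ba\~nuelos and A. Os\c ekowski, \emph{Weighted norm inequalities for fractional maximal operators: a Bellman function approach}, arXiv:1311.6025.

\bibitem{BO2} R. Ba\~nuelos and A. Os\c ekowski, \emph{Sharp two-weight inequality for fractional maximal operators}, arXiv:2501.03415.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. {\bf 100} (1991), 18--24.

\bibitem{Bliss} G. A. Bliss, \emph{An integral inequality}, J. London Math. Soc. {\bf 5} (1930), 40--46.

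\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{Buck} S. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. {\bf 340} (1993), 253--272.

\bibitem{CM} D. Cruz-Uribe and K. Moen, \emph{One and two weight norm inequalities for Riesz potentials}, arXiv:1207.5551.

\bibitem{Erd} A. Erd\'elyi, \emph{Asymptotic Expansions}, Dover, New York, 1956.

\bibitem{Hal} I. Halperin, \emph{Function spaces}, Canad. J. Math. {\bf 5} (1953), 273--288.

\bibitem{Hang} F. Hang, \emph{On the integral systems related to Hardy--Littlewood--Sobolev inequality}, Math. Res. Lett. {\bf 14} (2007), 373--383.

\bibitem{Kai} A. Kairema, \emph{Sharp weighted bounds for fractional integral operators in a space of homogeneous type}, arXiv:1202.6587.

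\bibitem{LMPT} M. T. Lacey, K. Moen, C. P\'erez, and R. H. Torres, \emph{Sharp weighted bounds for fractional integral operators}, J. Funct. Anal. {\bf 259} (2010), 1073--1097.

\bibitem{Lieb} E. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. {\bf 118} (1983), 349--374.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 2}, Rev. Mat. Iberoamericana {\bf 1} (1985), no. 2, 45--121.

\bibitem{Man} V. M. Manakov, \emph{On the best constant in weighted inequalities for Riemann--Liouville integrals}, Bull. London Math. Soc. {\bf 24} (1992), 442--448.

\bibitem{MW} B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. {\bf 192} (1974), 261--274.

\bibitem{Ose} A. Os\c ekowski, \emph{Best constants in Muckenhoupt's inequality}, Ann. Acad. Sci. Fenn. Math. {\bf 42} (2017), 889--904.

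\bibitem{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. {\bf 7} (1958), 503--514.

\bibitem{Vas} V. Vasyunin, \emph{The exact constant in the inverse H\"older inequality for Muckenhoupt weights}, Algebra i Analiz {\bf 15} (2003), 73--117.

\bibitem{YYZ} D. Yang, W. Yuan, and M. Zhang, \emph{Sharp quantitative matrix-weighted bounds for fractional integrals and Sobolev inequalities}, arXiv:2609.34403.

\end{thebibliography}

\end{document}
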